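\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{L}}
\renewcommand{\L}{\Lambda}
\newcommand{\e}{\mathsf{e}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Locally interacting birth-and-death processes:\\ a short proof of their long term behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shcherbakov and Volkov described the long term behaviour of birth-and-death
processes with log-linear interaction on graphs of constant degree and on stars.
We give a short proof of their theorems, correcting two of the statements.
One submartingale shows that in the explosive cases deaths stop and growth settles
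on a fixed set of vertices. One Borel--Cantelli estimate then gives the proportions
of growth, with a logarithmic error. The resulting criterion for explosion holds
on every finite connected graph.
\end{abstract}

\section{The model}\label{model}

Fix real numbers $\alpha,\beta$ and a finite graph $\L$ with $n$ vertices, connected
unless stated otherwise. Write $x\sim y$ for adjacency. The \emph{potential} of a
vertex $x$ in a configuration $\xi\in\Z_+^\L$ is
\[
U(x,\xi)=\alpha\xi_x+\beta\sum_{y\sim x}\xi_y .
\]
Let $\e_x$ be the unit vector at $x$. We consider the continuous time Markov chain
(CTMC) $\xi(t)$ with two kinds of jumps. A \emph{birth} at $x$ takes $\xi$ to
$\xi+\e_x$ and has rate $e^{U(x,\xi)}$. A \emph{death} at $x$ takes $\xi$ to
$\xi-\e_x$ and has rate $1_{\{\xi_x>0\}}$. The embedded discrete time chain (DTMC)
is $\zeta(t)$, $t=0,1,\dots$. The initial state is arbitrary.

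Shcherbakov and Volkov~\cite{SV} introduced this chain as a model of adsorption and
of interacting populations. Their main results, Theorems~4 and~6, concern graphs of
constant degree and stars. They say when the chain is ergodic, transient or
explosive, and how it escapes to infinity. They rest on three theorems for general
graphs and are complemented by one for complete graphs. The proofs go case by case.
They use one-step and two-step drift estimates, a division of graphs into two types,
a block construction for growth on an edge, and couplings with urn schemes and
reflected random walks.

Two later papers improve parts of this. Janson, Shcherbakov and Volkov~\cite{JSV}
classify recurrence and transience on all graphs by means of electric networks.
Menshikov and Shcherbakov~\cite{MS} prove that, for $0<\alpha\le\beta$, the chain
without deaths localises on a maximal clique. They estimate the probability of each
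path against an auxiliary measure, and obtain the proportions of growth for
$\alpha<\beta$ from return times of a positive recurrent chain. For the proportions
on a star we know of no proof other than that in~\cite{SV}.

Here all six theorems of~\cite{SV} are proved, and the whole explosive regime is
reduced to two short lemmas. Lemma~\ref{trap} turns a single inequality between rates
into the conclusion that eventually only births in a given set occur. It applies
directly to the chain with deaths, and the set may be a vertex, a clique or the whole
graph. Lemma~\ref{shape} observes that a birth eventually never occurs at a vertex
whose potential is more than $2\log t$ below the maximum. The proportions on edges,
cliques and stars follow from this deterministically. No urn scheme or random walk
comparison is needed.

Several ingredients are borrowed. The quadratic form $Q$ below, and the use of an
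infinite product together with L\'evy's zero--one law, come from~\cite{SV}.
The greedy choice of a clique and the comparison~\eqref{compare} come from~\cite{MS},
which extends the choice of an edge in~\cite{SV}. Parts 1) and 2) of
Theorem~\ref{T1} are known from~\cite{JSV}, and we follow that paper in proving
transience at the critical point. The use of Foster's criterion in Theorem~\ref{T5}
follows~\cite{SV10,MS}. All these steps are proved in full below, and only textbook
results are quoted. The simplification lies in the two lemmas.

Section~\ref{results} states the results, numbered as in the arXiv version
of~\cite{SV}. Section~\ref{edge} illustrates the method on two vertices, and
Section~\ref{proofs} contains the proofs. The letter $C$ stands for constants that
depend only on $\alpha,\beta,\L$. In statements about a trajectory, the constants in
$O(\cdot)$ may depend on that trajectory.

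\section{Results}\label{results}

Let $A$ be the adjacency matrix of $\L$ and $\lambda$ its largest eigenvalue. Put
\[
\beta^+=\max(\beta,0),\qquad \theta=\alpha+\beta^+\lambda .
\]
Note that $\theta\ge\alpha$, and that for $\alpha<0$ the numbers $\theta$ and
$\alpha+\beta\lambda$ have the same sign. For a non-empty $K\subset\L$ define the event
\[
B_K=\{\text{all but finitely many jumps of $\zeta$ are births at vertices of $K$}\}.
\]
Let $T$ be the sum of all holding times of the CTMC. The chain \emph{explodes} if
$T<\infty$. The component at $x$ explodes if, in addition, $\xi_x(t)\to\infty$ as
$t\uparrow T$, or equivalently $\zeta_x(t)\to\infty$. Thus all exploding components
explode at the same moment. Ergodic means positive recurrent.

The first three theorems concern general graphs.

\begin{theorem}\label{T1}
Let $\L$ be connected.
\begin{itemize}
\item[1)] The CTMC is ergodic if and only if $\theta<0$.
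\item[2)] If $\theta\le0$, it is non-explosive. If $\theta=0$ and $\alpha<0$, it is transient.
\item[3)] If $\theta>0$, then almost surely $B_\L$ occurs and the CTMC explodes.
\end{itemize}
\end{theorem}

Since $\lambda$ is at most the maximal degree, this contains Theorem~1 of~\cite{SV}.
For $\alpha<0$ and a general graph, the explosion in Part 3) is conjectured in the
arXiv version of~\cite{JSV}. It is listed as a property of the chain in~\cite{PS},
with a reference to~\cite{JSV}, and we claim no priority for the statement.

\begin{theorem}\label{T2}
Let $\alpha>\beta^+$, and let $\L$ be any finite graph, connected or not.
Almost surely $B_{\{x\}}$ occurs for some vertex $x$, and the component at $x$ is the
only one to explode.
\end{theorem}

\begin{theorem}\label{T3}
Let $0<\alpha<\beta$. Almost surely there is a maximal clique $K$ such that $B_K$ occurs,
\[
\zeta_x(t)=t/|K|+O(\log t)\quad\text{for } x\in K,
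\]
and exactly the components in $K$ explode. In particular, if $n\ge2$ and $\L$ has no
triangles, then $K$ is an edge and each of its ends has limiting proportion $1/2$.
\end{theorem}

We turn to the special families.

\begin{theorem}\label{T4}
Let every vertex of $\L$ have degree $\nu$.
\begin{itemize}
\item[1)] The CTMC is ergodic exactly when $\alpha<0$ and $\alpha+\beta\nu<0$.
\item[2)] For $\alpha<0=\alpha+\beta\nu$ it is transient and non-explosive.
\item[3)] For $\alpha<0<\alpha+\beta\nu$ it explodes almost surely.
\item[4)] For $\alpha>0$ it explodes almost surely. If $\beta<\alpha$, it does so at a
single vertex, as in Theorem~\ref{T2}. If $\alpha<\beta$, $n\ge2$ and there are no
triangles, it does so on a single edge, as in Theorem~\ref{T3}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T5}
Let $\L$ be the complete graph on $\{1,\dots,n\}$. Suppose that $0<\alpha<\beta$ or
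$\alpha<0<\alpha+\beta(n-1)$. Put $Z(t)=(\zeta_i(t)-\zeta_n(t))_{i<n}$.
\begin{itemize}
\item[1)] Almost surely $\zeta_i(t)=t/n+O(\log t)$ for every $i$.
\item[2)] Almost surely all components explode simultaneously.
\item[3)] For each $r\in\{0,\dots,n-1\}$, the law of $Z(nk+r)$ converges in total
variation as $k\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T6}
Let $\L$ be the star with centre $x$ and leaves $y_1,\dots,y_m$, where $m\ge1$.
\begin{itemize}
\item[1)] The CTMC is ergodic exactly when $\alpha<0$ and $\alpha+\beta\sqrt m<0$.
\item[2)] For $\alpha<0=\alpha+\beta\sqrt m$ it is transient and non-explosive.
\item[3)] For $\alpha<0<\alpha+\beta\sqrt m$, almost surely all components explode
simultaneously, and
\begin{align*}
\zeta_x(t)&=\frac{m\beta+|\alpha|}{2m\beta+(m+1)|\alpha|}\,t+O(\log t),\\
\zeta_{y_i}(t)&=\frac{\beta+|\alpha|}{2m\beta+(m+1)|\alpha|}\,t+O(\log t),\qquad i=1,\dots,m.
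\end{align*}
\item[4)] For $\alpha>0$ it explodes almost surely. If $\beta<\alpha$, it does so at a
single vertex, as in Theorem~\ref{T2}. If $\alpha<\beta$, it does so on a single edge
$\{x,y_i\}$, as in Theorem~\ref{T3}.
\end{itemize}
\end{theorem}

Two statements in the arXiv version of~\cite{SV} are false as printed, and have been
corrected above.

\begin{rem}
In Part 3) of Theorem~6 the denominator is printed as $(m+1)\beta+2|\alpha|$.
For $m\ge2$ the limiting proportions would then add up to more than $1$, which is
impossible. The denominator given here is the one reached at the end of the proof
in~\cite{SV}.
\end{rem}

\begin{rem}\label{period}
Part 3) of Theorem~5 is printed as convergence in distribution of the whole sequence
$Z(t)$. This fails because of periodicity: for even $n$, the parity of
$\sum_iZ_i(t)$ changes at every step. Section~\ref{complete} shows that it fails for
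odd $n\ge3$ too.
\end{rem}

\section{Two vertices}\label{edge}

Let $\L$ be a single edge and let $|\alpha|<\beta$. The walk $\zeta(t)$ lives in the
quarter plane, and both lemmas can be seen in the identities
\begin{align*}
U(1,\zeta)+U(2,\zeta)&=(\alpha+\beta)(\zeta_1+\zeta_2),\\
U(2,\zeta)-U(1,\zeta)&=(\beta-\alpha)(\zeta_1-\zeta_2).
\end{align*}
By the first, a jump from a state with $\zeta_1+\zeta_2=k$ is a death with probability
at most $2/(2+e^{(\alpha+\beta)k/2})$. These bounds are summable along a run of births.
So from every state there is a uniformly positive chance of no further deaths, and
deaths eventually stop. Lemma~\ref{trap} is a form of this argument that also excludes
births outside a chosen set.

By the second, a birth at a vertex that leads by $d$ has probability at most
$e^{-(\beta-\alpha)d}$. So from some time on, no birth extends a lead greater than
$2\log t/(\beta-\alpha)$. Once deaths have stopped, this forces
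$\zeta_1(t)-\zeta_2(t)=O(\log t)$. Lemma~\ref{shape} applies the same reasoning to
differences of potentials.

\section{Proofs}\label{proofs}

Put $M=\alpha I+\beta A$, so that $U(x,\xi)=(M\xi)_x$, and define
\[
S(\xi)=\sum_x\xi_x,\qquad Q(\xi)=-\langle M\xi,\xi\rangle,\qquad
W(\xi)=-\tfrac12\bigl(Q(\xi)+\alpha S(\xi)\bigr).
\]
Then $W(\xi+\e_x)-W(\xi)=U(x,\xi)$. Hence $e^W$ satisfies detailed balance and is an
invariant measure of the CTMC. Moreover, $\zeta$ is the random walk on the network in
which the edge $\{\xi-\e_x,\xi\}$ has conductance $e^{W(\xi)}$.

Let $q(\xi)$ be the total jump rate at $\xi$, and let $(\F_t)$ be the filtration of
$\zeta$. The conditional mean of $T$ given the DTMC is $\sum_t1/q(\zeta(t))$. Therefore
\begin{equation}\label{expl}
T<\infty\ \text{ almost surely on the event }\ \Bigl\{\sum\nolimits_t 1/q(\zeta(t))<\infty\Bigr\}.
\end{equation}

Besides basic martingale theory and the Perron--Frobenius theorem, we use three
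standard facts about irreducible chains with finitely many jumps from each state.
\begin{itemize}
\item[(a)] A non-explosive CTMC with a positive invariant measure is ergodic if and
only if that measure is summable \cite[Theorems 3.5.2 and 3.5.3]{Norris}.
\item[(b)] The random walk on a network is transient if the network contains an
infinite self-avoiding path with summable resistances \cite[Chapter 2]{LP}.
\item[(c)] A DTMC is positive recurrent if some non-negative function has mean
increment at most $-1$ outside a finite set \cite[Theorem 2.2.3]{FMM}. If, in addition,
its period divides $n$, then for every initial law and every $r$ its law at time
$nk+r$ converges in total variation as $k\to\infty$ \cite[Theorem 1.8.5]{Norris}.
\end{itemize}

\subsection{Two lemmas}

Fix constants $C_0,\gamma>0$. Call a non-empty set $K\subset\L$ a \emph{trap} for a
state $\zeta$ if, for every $a\in\Z_+^\L$ vanishing outside $K$,
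\begin{equation}\label{trapineq}
n+\sum_{z\notin K}e^{U(z,\zeta+a)}\le C_0\sum_{x\in K}e^{U(x,\zeta+a)-\gamma a_x}.
\end{equation}
The left side bounds the total rate of all jumps other than births in $K$.

\begin{lemma}\label{trap}
Let $\L$ be any finite graph and $\mathcal K$ a family of its subsets. Suppose that
almost surely $\zeta(t)$ has a trap in $\mathcal K$ for infinitely many $t$.
Then almost surely $B_K$ occurs for some $K\in\mathcal K$.
\end{lemma}

\begin{proof}
Start the chain at a state $\zeta$ with trap $K$. Put
\[
\psi(a)=\prod_{x\in K}\ \prod_{k\ge a_x}(1+C_0e^{-\gamma k})^{-1},\qquad
\delta=\prod_{k\ge0}(1+C_0e^{-\gamma k})^{-n}>0,
\]
so that $\delta\le\psi\le1$. Let $X_t=\psi(\zeta(t)-\zeta)$ if the first $t$ jumps are
births in $K$, and $X_t=0$ otherwise. Suppose that $X_t>0$ and $\zeta(t)=\zeta+a$.
A birth at $x\in K$ multiplies $X_t$ by $1+C_0e^{-\gamma a_x}$, and any other jump
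sends it to $0$. So the mean increment $\E(X_{t+1}-X_t\mid\F_t)$ is at least
\[
\frac{X_t}{q(\zeta+a)}\Bigl(C_0\sum_{x\in K}e^{U(x,\zeta+a)-\gamma a_x}
-n-\sum_{z\notin K}e^{U(z,\zeta+a)}\Bigr)\ge0 .
\]
Thus $X_t$ is a submartingale, and $\P(X_t>0)\ge\E X_t\ge\delta$ for all $t$.
Hence, with probability at least $\delta$, every jump is a birth in $K$.

Now take any initial state and let $B=\bigcup_{K\in\mathcal K}B_K$. By the Markov
property, almost surely $\P(B\mid\F_t)\ge\delta$ for infinitely many $t$. By L\'evy's
zero--one law, $\P(B\mid\F_t)\to1_B$. So $\P(B)=1$.
\end{proof}

\begin{lemma}\label{shape}
Let $K\subset\L$ be divided into classes so that two vertices of $K$ are adjacent
exactly when their classes differ. Let $m_x$ be the size of the class of $x$.
Suppose that either all classes are singletons and $\alpha<\beta$, or $\alpha<0<\beta$.
Then, almost surely on $B_K$,
\[
\zeta_x(t)=\frac{(\beta m_x-\alpha)^{-1}}{\sum_{y\in K}(\beta m_y-\alpha)^{-1}}\;t+O(\log t),
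\qquad x\in K.
\]
\end{lemma}

\begin{proof}
Put $D_{yx}(t)=U(y,\zeta(t))-U(x,\zeta(t))$. Given $\F_t$, the next jump is a birth at
$x$ with probability at most $e^{-D_{yx}(t)}$. Since $\sum t^{-2}<\infty$, the
Borel--Cantelli lemma shows that almost surely, for all large $t$ and all $x,y$,
\begin{equation}\label{greedy}
\zeta(t+1)=\zeta(t)+\e_x\quad\Longrightarrow\quad D_{yx}(t)\le2\log t .
\end{equation}
Fix a trajectory in $B_K$ with this property. Consider only times so large that
\eqref{greedy} holds and all jumps are births in $K$. We use the following observation.
If a sequence with bounded increments goes up only at times $t$ when it is at most
$O(\log t)$, then it is always at most $O(\log t)$. To see this, look at its last
upward step before time $t$.

Let $x\ne y$ be in the same class, so that $\alpha<0$. Then $D_{yx}$ goes up only
through a birth at $x$. By \eqref{greedy} and the observation, $D_{yx}(t)\le O(\log t)$.

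Let $x,y$ be in different classes. A birth in the class of $y$ lowers $D_{yx}$, and a
birth in a third class leaves it unchanged. So $D_{yx}$ goes up only through a birth at
some $z$ in the class of $x$. At such a time $D_{yx}=D_{yz}+D_{zx}\le O(\log t)$, by
\eqref{greedy} and the previous case. The observation applies again.

By symmetry, all potentials on $K$ agree up to $O(\log t)$. The components outside $K$
are eventually constant. So for $x\ne y$ in one class,
$D_{yx}=\alpha(\zeta_y-\zeta_x)+O(1)$, and hence $\zeta_y-\zeta_x=O(\log t)$.
Together with $\sum_{y\in K}\zeta_y(t)=t+O(1)$, this gives
\[
U(x,\zeta(t))=\beta t-(\beta m_x-\alpha)\zeta_x(t)+O(\log t),\qquad x\in K .
\]
Therefore the numbers $(\beta m_x-\alpha)\zeta_x(t)$, $x\in K$, agree up to
$O(\log t)$. The coefficients $\beta m_x-\alpha$ are positive and the $\zeta_x(t)$ add
up to $t+O(1)$, so the formula follows.
\end{proof}

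\subsection{Proof of Theorem~\ref{T1}}

Let $v$ be the positive eigenvector of $A$ for $\lambda$, with $\sum_xv_x=1$.
If $\beta\ge0$, then $Mv=\theta v$.

\medskip\noindent\emph{Part 3).}
If $\beta<0$, then $\alpha=\theta>0$, and the claim follows from Theorem~\ref{T2},
whose proof uses only Lemma~\ref{trap}. Let $\beta\ge0$ and put
$\gamma=\theta\min_xv_x>0$. For every state $\xi$,
\begin{equation}\label{maxU}
\max_xU(x,\xi)\ge\sum_xv_xU(x,\xi)=\theta\langle v,\xi\rangle\ge\gamma S(\xi).
\end{equation}
So a vertex $x$ of largest potential in $\zeta+a$ satisfies
$U(x,\zeta+a)\ge\gamma a_x$. Thus $\L$ is a trap for every state, with $C_0=n$,
and $B_\L$ occurs almost surely by Lemma~\ref{trap}. On this event
$S(\zeta(t))=t+O(1)$, so $q(\zeta(t))\ge e^{\gamma t+O(1)}$ by \eqref{maxU}.
The chain explodes by \eqref{expl}.

\medskip\noindent\emph{Part 2).}
For $\xi\in\Z_+^\L$ we have $0\le\langle A\xi,\xi\rangle\le\lambda|\xi|^2$, and so
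\begin{equation}\label{Qbound}
Q(\xi)\ge-\theta|\xi|^2 .
\end{equation}
Let $\theta\le0$ and $F=1+S+Q$, so that $F\ge1+S$. Writing $U_x=U(x,\xi)$ and $\G$ for
the generator, we have
\[
\G F(\xi)=\sum_x(1-\alpha-2U_x)e^{U_x}+\sum_x(2U_x-\alpha-1)1_{\{\xi_x>0\}}\le CF(\xi),
\]
because $(1-\alpha-2u)e^u$ is bounded above and $|U_x|\le CS(\xi)$. Let $\tau_N$ be the
first time that $S(\xi(t))\ge N$. Before $\tau_N$ the chain stays in a finite set, so
$\tau_N\le T$. Dynkin's formula and Gronwall's inequality give
\[
N\,\P(T\le t)\le\E F(\xi(t\wedge\tau_N))\le e^{Ct}F(\xi(0)).
\]
Letting $N\to\infty$ shows that there is no explosion.

Now let $\theta=0>\alpha$. Then $\beta>0$ and $Mv=0$. Join the points
$\lfloor kv\rfloor$, $k=0,1,\dots$ (integer parts taken coordinatewise), by raising one
coordinate at a time. This gives a path $\eta_0,\eta_1,\dots$ with $S(\eta_j)=j$.
Each $\eta_j$ has the form $kv+w$ with $\max_x|w_x|\le1$, so $Q(\eta_j)=Q(w)=O(1)$ and
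$W(\eta_j)=|\alpha|j/2+O(1)$. The resistances $e^{-W(\eta_j)}$ along the path are
summable, and the chain is transient by (b).

\medskip\noindent\emph{Part 1).}
If $\theta<0$, then $e^W$ is summable by \eqref{Qbound}, and the chain is ergodic by
Part 2) and (a). If $\theta>0$ or $\theta=0>\alpha$, it is transient by Parts 3)
and 2). In the remaining case $\theta=\alpha=0$ we have $W(k\e_x)=0$ for all $k$.
So $e^W$ is not summable, and the chain is not ergodic by (a). \qed

\subsection{Proof of Theorem~\ref{T2}}

Call a state \emph{low} if all its potentials are less than $-\log n$. A low state is
non-zero, so its total death rate is at least $1$, while its total birth rate is less
than $1$. Hence $S(\zeta(t))$, stopped on leaving the low states, is a non-negative
supermartingale, and it converges almost surely. Until it is stopped its steps are
$\pm1$, so it must be stopped. By the Markov property, almost surely $\zeta(t)$ is not
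low for infinitely many $t$.

Let $\zeta$ be a state that is not low, and let $x$ be a vertex of largest potential.
Put $\gamma=\alpha-\beta^+>0$. For $a=k\e_x$,
\[
U(x,\zeta+a)-\gamma k=U(x,\zeta)+\beta^+k .
\]
The right side is at least $-\log n$, and at least $U(z,\zeta+a)$ for every $z\ne x$.
So $\{x\}$ is a trap for $\zeta$, with $C_0=n^2+n$. By Lemma~\ref{trap}, almost surely
$B_{\{x\}}$ occurs for some $x$. On that event $U(x,\zeta(t))=\alpha t+O(1)$, so the
chain explodes by \eqref{expl}. Only the component at $x$ is unbounded. \qed

\subsection{Proof of Theorem~\ref{T3}}

Given a state $\zeta$, let $x_1$ be a vertex of largest potential. Having chosen
$x_1,\dots,x_{i-1}$, let $x_i$ have the largest potential among their common
neighbours, and stop when there are none. The chosen vertices form a maximal clique $K$.

Let $z\notin K$, and let $x=x_i$ be the first chosen vertex not adjacent to $z$.
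Then $z$ was a candidate at step $i$, so $U(z,\zeta)\le U(x,\zeta)$. For every
$a\in\Z_+^\L$ vanishing outside $K$, it follows that
\begin{equation}\label{compare}
U(z,\zeta+a)\le U(x,\zeta)+\beta\sum_{y\in K\setminus\{x\}}a_y=U(x,\zeta+a)-\alpha a_x .
\end{equation}
Also $U(x_1,\zeta+a)-\alpha a_{x_1}\ge0$. Thus $K$ is a trap for $\zeta$, with
$\gamma=\alpha$ and $C_0=2n$. By Lemma~\ref{trap}, almost surely $B_K$ occurs for some
maximal clique $K$. Lemma~\ref{shape}, with singleton classes, gives the proportions.
The chain explodes by Theorem~\ref{T1}, since $\theta>0$. Finally, in a connected
triangle-free graph with $n\ge2$, the maximal cliques are the edges. \qed

\subsection{Proofs of Theorems~\ref{T4} and~\ref{T6}}

A graph of constant degree $\nu$ has the positive eigenvector $(1,\dots,1)$, so
$\lambda=\nu$. The star has the positive eigenvector $(\sqrt m,1,\dots,1)$, so
$\lambda=\sqrt m$. All claims about ergodicity, transience and explosion of the chain
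are therefore cases of Theorem~\ref{T1}. The rest of Part 4) of each theorem is a case
of Theorems~\ref{T2} and~\ref{T3}.

It remains to find the proportions in Part 3) of Theorem~\ref{T6}. There
$\alpha<0<\beta$, and $B_\L$ occurs almost surely by Theorem~\ref{T1}. Apply
Lemma~\ref{shape} to $K=\L$, with the classes $\{x\}$ and $\{y_1,\dots,y_m\}$.
The centre has weight $(\beta+|\alpha|)^{-1}$ and each leaf has weight
$(m\beta+|\alpha|)^{-1}$. Normalising gives the stated formulas. All the proportions are
positive, so all components explode. \qed

\subsection{Proof of Theorem~\ref{T5}}\label{complete}

Under either hypothesis $\beta>0$, $\theta>0$ and $b=\beta-\alpha>0$. By
Theorem~\ref{T1}, almost surely $B_\L$ occurs and the chain explodes. Lemma~\ref{shape},
with singleton classes, gives Parts 1) and 2).

For Part 3) we may assume $n\ge2$. Given that the jump from $\zeta$ is a birth, it
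occurs at $i$ with probability
\[
w_i=\frac{e^{-bd_i}}{\sum_je^{-bd_j}}\le e^{-bd_i},\qquad\text{where }\
d_i=\zeta_i-\min_j\zeta_j .
\]
These probabilities depend only on the differences $\zeta_i-\zeta_n$. Let $Y$ be the
Markov chain on $\Z^{n-1}$ that the differences follow when every jump is a birth
chosen in this way. Its steps are the $n-1$ unit vectors and $(-1,\dots,-1)$. So it is
irreducible, and its period divides $n$.

Let $\bar d=\frac1n\sum_id_i$ and $V=\sum_i(d_i-\bar d)^2$. A birth at $i$ changes $V$
by $2(d_i-\bar d)+1-1/n$. Since $ue^{-bu}\le1/b$, the mean increment of $V$ is at most
$2n/b+1-2\bar d$. This is at most $-1$ outside a finite subset of $\Z^{n-1}$. By (c),
the laws of $Y$ converge along each residue class modulo $n$.

Fix $s$, and run a copy $Y^s$ of $Y$ from $Y^s(s)=Z(s)$ as follows. It repeats the
steps of $Z$ as long as they are births. From the first death onwards, it samples its
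own steps. Then $Y^s(t)=Z(t)$ for all $t\ge s$, except on an event of probability at most
\[
\varepsilon_s=\P(\text{some death occurs after time }s).
\]
Since $\P(B_\L)=1$, we have $\varepsilon_s\to0$. Thus, for every $s$, the laws of
$Z(nk+r)$ are eventually within $\varepsilon_s$ of a sequence that converges in total
variation. They form a Cauchy sequence, and so they converge. \qed

\medskip
Finally, we justify Remark~\ref{period} for every $n\ge2$. By \eqref{maxU}, the
probability that a death ever occurs is at most $\sum_{k\ge S(\zeta(0))}ne^{-\gamma k}$.
This is less than $1/3$ if $S(\zeta(0))$ is large. When there are no deaths,
\[
\sum_{i<n}Z_i(t)=S(\zeta(t))-n\zeta_n(t)\equiv S(\zeta(0))+t\pmod n .
\]
A limit law of the whole sequence $Z(t)$ would therefore give mass at least $2/3$ to
each of the $n$ residues of this sum, which is impossible.

\end{document}
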